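\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\J}{\textup{J}}
\newcommand{\St}{\textup{S}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\lcm}{lcm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]

\begin{document}

\title{Diameter Perfect Codes in the Johnson Scheme\\ Are Steiner Systems or Their Complements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Etzion, Zhang, and Zhong recently proved Delsarte's conjecture that no nontrivial code in a Johnson scheme attains the sphere-packing bound. We determine the codes that attain the sharper code-anticode bound: apart from trivial codes, they are exactly the Steiner systems and their complements. This proves a conjecture of Etzion. The maximum anticodes form a two-parameter family whose diagonal consists of the balls. We use the theorem on perfect codes for the diagonal and settle all the other parameters. The main tools are a Lloyd theorem for the shadow of the code, an analysis of the smallest zero of the associated dual Hahn polynomial, and a congruence that restricts the prime power divisors of several consecutive integers.
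\end{abstract}

\section{Introduction}

The vertices of the Johnson scheme $\J(n,w)$ are the $w$-subsets of $[n]=\{1,\ldots,n\}$, with distance $d(X,Z)=|X\setminus Z|$. An \emph{anticode} of diameter $D$ is a set of vertices whose pairwise distances are at most $D$. If $\cA$ is such an anticode and the code $\cC$ has minimum distance at least $D+1$, then Delsarte's code-anticode bound~\cite{Del73} states that
\begin{equation}\label{eq:CA}
|\cC|\cdot|\cA|\le\binom nw .
\end{equation}
Following Ahlswede, Aydinian, and Khachatrian~\cite{AAK01}, we call $\cC$ a \emph{$D$-diameter perfect code} if equality holds for some $\cA$. For $D=0$ such a code is the whole space, and for $D\ge\min\{w,n-w\}$ it is a single word. These cases are trivial.

A ball of radius $e$ is an anticode of diameter $2e$. For this anticode \eqref{eq:CA} is the sphere-packing bound, and the codes attaining it are the $e$-perfect codes. Delsarte's conjecture of 1973, that all perfect codes in $\J(n,w)$ are trivial, was proved by Etzion, Zhang, and Zhong~\cite{EZZ26}; see also~\cite{ZZ26}. However, balls are maximum anticodes only for even $D$, and then only for a range of lengths around $2w$. Elsewhere \eqref{eq:CA} is stronger than the sphere-packing bound, and it is attained by many nontrivial codes.

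Recall that a \emph{Steiner system} $\St(t,w,n)$ is a family of $w$-subsets of $[n]$ that covers every $t$-subset exactly once. It attains \eqref{eq:CA} with $D=w-t$, the anticode being the family of all $w$-subsets through $t$ fixed points. Since complementation is an isometry, the \emph{complement} $\{[n]\setminus Z:Z\in\cC\}$ of a Steiner system $\cC$ is also diameter perfect. Etzion~\cite[Conjecture~1]{Etz21} proposed, as an extension of Delsarte's conjecture, that there are no other examples. Our main result confirms this.

\begin{theorem}\label{thm:main}
Let $1\le D<\min\{w,n-w\}$. A code in $\J(n,w)$ is $D$-diameter perfect if and only if it is a Steiner system $\St(w-D,w,n)$ or the complement of a Steiner system $\St(n-w-D,n-w,n)$.
\end{theorem}

The theorem has the following consequence, which does not mention distances. The hypothesis describes Steiner systems when $m=\tau$, and perfect codes when $m=w$.

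\begin{corollary}\label{cor:main}
Let $1\le\tau\le\min\{m,w\}$ and $m\le n$. Let $\cC$ be a family of at least two $w$-subsets of $[n]$. If every $m$-subset of $[n]$ meets exactly one member of $\cC$ in at least $\tau$ points, then $\cC$ or its complement is a Steiner system.
\end{corollary}

By the complete intersection theorem, the anticodes to be considered are indexed by the decompositions $D=r+s$. The cases $r=0$ and $s=0$ give Steiner systems and their complements. The case $r=s$ is the theorem of~\cite{EZZ26}, which we quote and do not reprove; it does not arise for odd $D$. Our contribution is the treatment of all $1\le r<s$. For $r\ge2$, the position of the smallest zero of a Lloyd polynomial bounds $s-r$ by an absolute constant. A count modulo a prime shows that the $s-r$ integers following $n-w$ have no prime power divisors in a long interval, and this removes most of the small parameters. For the rest we adapt the method of~\cite{EZZ26,Gor06}, which places a power of each prime divisor of the anticode size in a short interval.

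Section~\ref{sec:known} collects the earlier results that we use. Section~\ref{sec:designs} fixes the parameters of a counterexample, finds Steiner systems embedded in it, and proves the restriction on prime powers (Theorem~\ref{thm:gap}). Section~\ref{sec:lloyd} contains the Lloyd theorem (Theorem~\ref{thm:lloyd}) and its consequences. Section~\ref{sec:small} excludes $r=1$ and reduces the problem to three ranges of parameters; some short finite checks are deferred to Appendix~\ref{app}. Section~\ref{sec:final} excludes these ranges and completes the proof.

\section{Known Techniques and Results}\label{sec:known}

Roos~\cite{Roo83} bounded the length of a perfect code in $\J(n,w)$ by comparing balls with other anticodes. Etzion~\cite{Etz96} found Steiner systems embedded in perfect codes, and this was extended to diameter perfect codes in~\cite{AAK01}. Etzion and Schwartz~\cite{EtSc04} used further embedded systems, and derived divisibility conditions from the strength of the code as a design. Gordon~\cite{Gor06} connected $1$-perfect codes with prime powers in a short interval. In~\cite{EZZ26} this connection was established for every radius and combined with Lloyd's theorem and linear forms in logarithms.

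For $n\ge(w-D+1)(D+1)$, Theorem~\ref{thm:main} follows from Wilson's form of the Erd\H{o}s--Ko--Rado theorem~\cite{Wil84}. Equality in the analogue of \eqref{eq:CA} for other sets of distances, mainly when $n$ is large in terms of $w$, is studied in~\cite{ABC17,ChSh26}. The difficulty in Theorem~\ref{thm:main} lies in the shorter lengths, for which we need the following result.

\begin{proposition}[Ahlswede and Khachatrian~\cite{AhKh97}]\label{prop:AK}
Let $1\le D<\min\{w,n-w\}$ and $t=w-D$. One of the families $\{X:|X\cap[t+2r]|\ge t+r\}$, $0\le r\le D$, is a largest anticode of diameter $D$ in $\J(n,w)$.
\end{proposition}

\begin{proposition}[Theorem~1.1 in~\cite{EZZ26}]\label{prop:EZZ}
If $\cC$ is an $e$-perfect code in $\J(n,w)$ and $1\le e<\min\{w,n-w\}$, then $n=2w$, $w=2e+1$, and $\cC$ consists of two complementary words.
\end{proposition}

Let $W_{i,k}$ be the inclusion matrix of the $i$-subsets (rows) in the $k$-subsets (columns) of $[n]$. Then $W_{i,k}W_{k,w}=\binom{w-i}{k-i}W_{i,w}$.

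\begin{proposition}[see~\cite{Del73,Wil84}]\label{prop:eig}
Let $m\le n/2$. The distance matrices of $\J(n,m)$ have mutually orthogonal common eigenspaces $V_0,\ldots,V_m$, and the row space of $W_{i,m}$ is $V_0+\cdots+V_i$. The matrix $W_{m-i,m}^{\mathsf T}W_{m-i,m}$ acts on $V_j$ as the scalar $\binom{m-j}{i}\binom{n-m-j+i}{i}$.
\end{proposition}

We write $\nu_p$ for the $p$-adic valuation and $(x,y]$ for the set of integers $k$ with $x<k\le y$. Logarithms are natural. The theorems of Lucas and Kummer are used in the following form.

\begin{proposition}[Lucas, Kummer]
Let $p$ be a prime. If $q$ is a power of $p$ and $0\le x_0,k_0<q$, then $\binom{x_1q+x_0}{k_1q+k_0}\equiv\binom{x_1}{k_1}\binom{x_0}{k_0}\pmod p$. For $0\le k\le x$, the valuation $\nu_p\binom xk$ is the number of powers $q$ of $p$ with $(x\bmod q)<(k\bmod q)$.
\end{proposition}

Put $\Lambda_s=\lcm(1,\ldots,s)$, and let $P(x)$ be the sum of the reciprocals of the primes up to $x$.

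\begin{proposition}[from Theorems~5 and~12 in~\cite{RoSc62}]\label{prop:RS}
We have $\Lambda_s<3^s$ for $s\ge1$, and $P(x)<\log\log x+0.28$ for $x\ge286$.
\end{proposition}

\begin{proposition}[a special case of Corollary~2 in~\cite{Lau08}]\label{prop:Lau}
Let $p\ge3$ and $p_0$ be distinct primes, and let $e$ and $e_0$ be positive integers. Put
\[
\eta=\max\{1,\log p_0\},\qquad B=\frac e\eta+\frac{e_0}{\log p},\qquad H=\max\{\log B+0.38,\,10\}.
\]
Then $\log|e\log p-e_0\log p_0|\ge-25.2H^2\eta\log p$.
\end{proposition}

\section{Maximum Anticodes and Embedded Designs}\label{sec:designs}

From now on $1\le D<\min\{w,n-w\}$, and $\cC$ is a $D$-diameter perfect code in $\J(n,w)$ that is a counterexample to Theorem~\ref{thm:main}. Put $u=n-w$. For $0\le r\le D$ define
\[
s=D-r,\qquad c=s-r,\qquad m=w-c,\qquad N=n-m=u+c,
\]
\[
T=m-r=w-s,\qquad U=N-s=u-r,\qquad \delta=U-T=u-m.
\]
An $m$-set $Y$ and a $w$-set $X$ are \emph{$r$-incident} if $|Y\setminus X|\le r$. This is equivalent to $|X\setminus Y|\le s$, and to $|X\triangle Y|\le D$. The $w$-sets that are $r$-incident with a fixed $Y$ form a copy of the $r$th anticode in Proposition~\ref{prop:AK}. Its size is
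\begin{equation}\label{eq:Phi}
\Phi_r=\sum_{i\ge0}\binom m{r-i}\binom N{s-i}.
\end{equation}
Each $m$-set is $r$-incident with at most one codeword, and the average number of such codewords is $|\cC|\Phi_r/\binom nw$. By Proposition~\ref{prop:AK}, therefore,
\begin{equation}\label{eq:cover}
\text{every $m$-set is $r$-incident with a codeword}\iff \Phi_r=\max_i\Phi_i .
\end{equation}
Let $r<D$. Comparing the anticodes defined by $Y$ and by $Y$ with two points added gives
\[
\Phi_r-\Phi_{r+1}=\binom mr\binom{N-2}s-\binom m{r+1}\binom{N-2}{s-1},
\]
which has the sign of $(r+1)(U-1)-sT$.

If $\Phi_0$ or $\Phi_D$ is maximal, then $\cC$ or its complement is one of the Steiner systems in Theorem~\ref{thm:main}, by \eqref{eq:cover}. If $D$ is even and $\Phi_{D/2}$ is maximal, then $\cC$ is $(D/2)$-perfect. By Proposition~\ref{prop:EZZ} it is then an $\St(1,w,2w)$ with $w-D=1$. None of these is a counterexample. Complementation interchanges $r$ and $s$, so we may assume that the least index $r$ for which $\Phi_r$ is maximal satisfies
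\[
1\le r<s.
\]
We fix this $r$ for the rest of the paper, write $\Phi=\Phi_r$, and say \emph{incident} for $r$-incident. The inequalities $\Phi_{r-1}<\Phi$ and $\Phi_{r+1}\le\Phi$ become
\begin{equation}\label{eq:range}
rU<(s+1)(T-1),\qquad sT\le(r+1)(U-1).
\end{equation}
We call $\cC$ \emph{tight} if the second relation is an equality, that is, if $\Phi_{r+1}=\Phi$.

The next lemma uses the embedding arguments of~\cite{AAK01,Etz96,EtSc04}.

\begin{lemma}\label{lem:steiner}
There exist Steiner systems $\St(r+1,D+1,u)$ and $\St(s+1,D+1,w)$. The numbers
\[
\alpha=\frac T{r+1},\qquad\beta=\frac U{s+1},\qquad b=\frac{2U}{(s+1)(s+2)}
\]
are integers, and $r+2$ divides $\alpha(\alpha-1)$. Moreover, $b\ge2$, and $b$ is even unless $4\mid s$. If $\cC$ is not tight, then $a=2\alpha/(r+2)$ is an integer, which is even unless $4\mid r$.
\end{lemma}
\begin{proof}
Fix $Z\in\cC$, an $(s+1)$-subset $Q_1$ of $Z$, and an $(r+1)$-subset $Q_2$ of $[n]\setminus Z$. The $m$-set $Y=(Z\setminus Q_1)\cup Q_2$ satisfies $|Y\triangle Z|=D+2$. By the minimum distance, a codeword $Z'$ is incident with $Y$ if and only if $d(Z,Z')=D+1$ and $Q_1\cup Q_2\subseteq Z\triangle Z'$. There is exactly one such $Z'$. Fixing one of $Q_1,Q_2$ and varying the other gives the two systems.

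Their derived systems include $\St(1,s+1,U)$, $\St(2,s+2,U+1)$, $\St(1,r+1,T)$, and $\St(2,r+2,T+1)$. Thus $\alpha$ and $\beta$ are integers. An $\St(2,k+2,(k+1)y+1)$ has $y((k+1)y+1)/(k+2)$ blocks, so that $k+2\mid y(y-1)$. Hence $r+2\mid\alpha(\alpha-1)$ and $s+2\mid\beta(\beta-1)$. Since $U\ge s+1$, the relations \eqref{eq:range} give $T>r+1$ and then $U>s+1$. Fisher's inequality for $\St(2,s+2,U+1)$ now gives $\beta\ge s+2$, that is, $b\ge2$.

By \eqref{eq:cover} for the index $r-1$, some $(m-2)$-set $Y_0$ satisfies $|Y_0\setminus Z'|\ge r$ for all $Z'\in\cC$. Add any two points to $Y_0$. A codeword $Z'$ is incident with the resulting set exactly when it contains both points and $|Y_0\setminus Z'|=r$. The sets $Z'\setminus Y_0$ obtained in this way form an $\St(2,s+2,N+2)$. As $N+1=(s+1)(\beta+1)$, we get $s+2\mid\beta(\beta+1)$. Hence $b$ is an integer and $b(\beta+1)$ is even. If $b$ is odd, then $\beta=b(s+2)/2$ is odd, so $4\mid s$.

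If $\cC$ is not tight, the same argument applies to the complement of $\cC$ and proves the assertion about $a$.
\end{proof}

In terms of these parameters, \eqref{eq:range} and $\beta\ge s+2$ give
\begin{equation}\label{eq:basic}
T\ge r\beta+2,\qquad m+1\ge r(s+3)+3,\qquad U\ge s\alpha+1,\qquad\delta\ge(c-1)\alpha+1.
\end{equation}
The last two relations are equalities exactly when $\cC$ is tight. In particular $\delta\ge c$, so $m<w\le u$.

The following theorem concerns the $c$ integers in $(u,N]$. It has no counterpart for perfect codes, for which this interval is empty.

\begin{theorem}\label{thm:gap}
No integer in $(u,N]$ is divisible by a prime power $q\in(s,m+1]$.
\end{theorem}
\begin{proof}
Suppose that such a power $q$ of a prime $p$ has a multiple in $(u,N]$. Then $\rho=N\bmod q$ is less than $c$. Put $g=q-1-\rho$, so that $0\le g\le m$, and fix an $(m-g)$-set $S$. The number of $m$-sets containing $S$ is $\binom{N+g}g$. Since $N+g\equiv-1\pmod q$ and $g<q$, this number is not divisible by $p$.

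We count the same sets according to their incident codewords. Let $Z\in\cC$ and $i=|S\setminus Z|$, so that $|Z\setminus S|=g+c+i$. For $i\le k\le r$, the number of $m$-sets $Y\supseteq S$ with $|Y\setminus Z|=k$ is
\[
\binom{u-i}{k-i}\binom{g+c+i}{c+k}.
\]
Here $g+c+i=q+(c-1-\rho+i)$ and $0\le c-1-\rho+i<c+k\le s<q$. By Lucas' theorem, $p$ divides the second factor. Thus every codeword contributes a multiple of $p$, a contradiction.
\end{proof}

\begin{corollary}\label{cor:smooth}
Let $\kappa$ be an integer such that $N<\kappa(m+2)$ and each prime divisor of $\kappa$ has a power in $(s,m+1]$. Then every multiple of $\kappa$ in $(u,N]$ divides $\Lambda_s$.
\end{corollary}
\begin{proof}
Otherwise, for some prime $p$, such a multiple $x$ is divisible by the least power $q$ of $p$ that exceeds $s$. If $p\mid\kappa$, then $q\le m+1$ by hypothesis. If $p\nmid\kappa$, then $q\le x/\kappa<m+2$. Both cases contradict Theorem~\ref{thm:gap}.
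\end{proof}

\section{A Lloyd Theorem for the Shadow of the Code}\label{sec:lloyd}

Put $\lambda(h)=h(h+\delta+c+1)$, and for $0\le k\le r$ define
\begin{equation}\label{eq:R}
R_k(z)=\sum_{i=0}^k(-1)^i\binom ki\prod_{l=0}^{i-1}\frac{z-\lambda(l)}{(c+1+l)(m-1-l)}.
\end{equation}
These are the dual Hahn polynomials with parameters $(c,\delta,m-1)$. Their three-term recurrence~\cite[Section~9.6]{KLS10} is
\begin{equation}\label{eq:rec}
zR_k=-A_kR_{k+1}+(A_k+C_k)R_k-C_kR_{k-1},
\end{equation}
where $A_k=(k+c+1)(m-1-k)$ and $C_k=k(u-k)$. We apply the usual rank argument for Lloyd's theorem~\cite{Big73,Del73} to the \emph{shadow} of $\cC$, by which we mean the family of $m$-subsets of codewords.

\begin{theorem}\label{thm:lloyd}
The zeros of $R_r$ are $\lambda(h_1),\ldots,\lambda(h_r)$ for some integers $2\le h_1<\cdots<h_r<m$. Put
\[
j_i=m-h_i,\qquad\ell=c+1+h_r,\qquad M=u+\ell=N+1+h_r,
\]
and let $\cX=(u,N]\cup\{N+1+h_i:1\le i\le r\}$. Then
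\begin{equation}\label{eq:product}
r!\,s!\,\Phi=\prod_{i=1}^rj_i\prod_{x\in\cX}x,
\end{equation}
and $\Phi$ divides $\binom Mk$ whenever $\ell\le k\le w$.
\end{theorem}
\begin{proof}
Let $\chi$ be the characteristic vector of $\cC$. Then $y=W_{m,w}\chi$ is the characteristic vector of the shadow. By inclusion--exclusion, the matrix of the incidence relation $|Y\cap X|\ge m-r$ is
\[
\sum_{i=0}^r(-1)^{r-i}\binom{m-i-1}{r-i}W_{m-i,m}^{\mathsf T}W_{m-i,w}=FW_{m,w},
\]
where
\[
F=\sum_{i=0}^r(-1)^{r-i}\binom{m-i-1}{r-i}\binom{c+i}i^{-1}W_{m-i,m}^{\mathsf T}W_{m-i,m}.
\]
Thus $Fy=\one$. For $h=m-j$ we have $\binom{m-j}i\binom{N-j+i}i=(i!)^{-2}\prod_{l<i}(\lambda(h)-\lambda(l))$. By Proposition~\ref{prop:eig}, $F$ acts on $V_j$ as $f(\lambda(m-j))$, where $f=(-1)^r\binom{m-1}rR_r$. The polynomial $f$ has degree $r$ and leading coefficient $c!/(r!s!)$. If $j\ge1$ and $y$ has a nonzero component in $V_j$, then $f(\lambda(m-j))=0$.

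Fix $Z\in\cC$. For $0\le k\le r$, an $m$-set $Y$ with $|Y\setminus Z|=k$ is incident with no other codeword, so its distance from the shadow is exactly $k$. Consequently the images of $y$ under the distance matrices for the distances $0,\ldots,r$ are linearly independent. They lie in the span of the components of $y$, so at least $r+1$ of these components are nonzero. This gives $r$ zeros $\lambda(h_i)$ with integers $0\le h_i<m$. Moreover, $R_r(0)=1$, and by \eqref{eq:range},
\begin{equation}\label{eq:R1}
R_r(\lambda(1))=\frac{(c+1)(T-1)-r(\delta+1)}{(c+1)(m-1)}>0.
\end{equation}
Hence $h_1\ge2$.

The row sums of $FW_{m,w}$ give $\Phi=\binom Ncf(\lambda(m))$. Since $\lambda(m)-\lambda(h_i)=j_i(N+1+h_i)$, this is \eqref{eq:product}.

Finally, let $\varphi=j_r-1=w-\ell$. The components of $y$ in $V_1,\ldots,V_\varphi$ vanish. Hence $W_{\varphi,m}y$ is constant, and so is $W_{\varphi,w}\chi$; that is, $\cC$ is a $\varphi$-design. By inclusion--exclusion, the number of codewords that meet a given $\varphi$-set in a given $i$-subset is $\binom{n-\varphi}{w-i}/\Phi$. As $n-\varphi=M$, the last assertion follows.
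\end{proof}

The next lemma is a version of the localization in~\cite[Section~4]{EZZ26} that does not require $n$ to be close to $2w$.

\begin{lemma}\label{lem:local}
Suppose that $w\ge2\ell-1$. For every prime $p$, the valuation $\nu_p(\Phi)$ is at most the number of powers $q>w$ of $p$ that have a multiple in $(u,M]$.
\end{lemma}
\begin{proof}
Let $Q\ge1$ be the largest power of $p$ not exceeding $w$, and let $\rho=M\bmod pQ$. If $\ell\le\rho\le w$, then $\Phi$ divides $\binom M\rho$, which is prime to $p$.

Otherwise choose a multiple $k$ of $Q$ with $\ell\le k\le w$. If $Q\ge\ell$ we can take $k=Q$, and if $Q<\ell$ such a multiple exists because $w\ge2\ell-1$. Let $q$ be a power of $p$ with $(M\bmod q)<(k\bmod q)$. Then $q\ge pQ>w$ and $(M\bmod q)<w$. Therefore $M\bmod q=\rho$, and $\rho<\ell$. Thus $q$ has a multiple in $(u,M]$, and the claim follows from Kummer's theorem for $\binom Mk$.
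\end{proof}

We now estimate the two extreme zeros. Put
\[
\zeta=\frac{\delta+2}{T-1}.
\]
Then $\delta<\zeta T$, and \eqref{eq:basic} gives $\zeta>(c-1)/(r+1)$. It follows that
\begin{equation}\label{eq:Nzeta}
N=(1+\zeta)(m+2)-\zeta(r+3)+c-4<(1+\zeta)(m+2).
\end{equation}

\begin{lemma}\label{lem:zeta}
If $r\ge2$, then
\[
\zeta<\frac{c+1}{r+\sqrt r}\qquad\text{and}\qquad(c-7)\,r(s+1)<(c+1)(c+2).
\]
In particular $c\le14$, and $c\le7$ when $s\ge17$.
\end{lemma}
\begin{proof}
Since $R_r(0)=1$ and $h_1\ge2$, we have $R_r(\lambda(2))\ge0$. Write $x=T-1$ and $y=\delta+2$. Expanding \eqref{eq:R} shows that $(c+1)(c+2)(m-1)(m-2)R_r(\lambda(2))$ equals
\[
r(r-1)y(y-1)-2r(c+2)xy+(c+1)(c+2)x(x-1).
\]
Therefore $g(\zeta)>0$, where $g(z)=r(r-1)z^2-2r(c+2)z+(c+1)(c+2)$. By \eqref{eq:R1} and $T-1\ge r$ we have $\zeta<(c+2)/r$, so $\zeta$ lies to the left of the vertex of $g$. Hence $\zeta$ is less than the smaller zero of $g$, which is
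\[
\frac{c+1}{r+\sqrt{r(s+1)/(c+2)}}<\frac{c+1}{r+\sqrt r}.
\]
Since $(c-1)/(r+1)<\zeta$, we also have
\[
0<(r+1)^2g\Bigl(\frac{c-1}{r+1}\Bigr)=(c+1)(c+2)-(c-7)r(s+1).
\]
This forces $r\le5$ for $c=8$, $r\le3$ for $c\in\{9,10\}$, and $r=2$ for $11\le c\le14$. It is impossible for $c\ge15$.
\end{proof}

\begin{lemma}\label{lem:largest}
We have $\lambda(h_r)<4sT$ and $\sqrt M<\sqrt u+\sqrt s$.
\end{lemma}
\begin{proof}
Let $z=\lambda(h_r)$, and choose $k<r$ for which $|R_k(z)|$ is largest. Since $R_r(z)=0$, the recurrence \eqref{eq:rec} gives $z\le2(A_k+C_k)$. Both $A_k$ and $C_k$ increase for $k\le r-1$, because $U>T>s$. Thus $A_k\le sT$, and by \eqref{eq:range},
\[
C_k\le(r-1)(U+1)<(s+1)(T-1)-U+r-1<sT.
\]
This proves the first claim. It implies $\ell=h_r+c+1<2\sqrt{su}+s$, which is the second.
\end{proof}

\begin{lemma}\label{lem:b}
If $r\ge2$, then $\displaystyle b>\frac{s(r+2)}{(c+1)s+2}$.
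\end{lemma}
\begin{proof}
The right side is at most $s/2$. If $\cC$ is tight, then $(s+1)\beta=s\alpha+1$. Hence $2b\equiv2\beta\equiv2\pmod s$, and $b\ge2$ implies $b>s/2$.

Suppose that $\cC$ is not tight. We claim that $\beta/\alpha<(s+2)/(r+2)$. For $c\ge2$, \eqref{eq:basic} gives $\beta/\alpha<(r+1)/r\le(s+2)/(r+2)$. For $c=1$, Lemma~\ref{lem:zeta} gives $\delta<2T/s$, and so $(r+2)\beta=T+\delta<(s+2)\alpha$. The claim says that $a>b$, so $a\ge b+1$. Now $U>s\alpha$ gives $(s+1)(s+2)b>s(r+2)(b+1)$, which is the required inequality.
\end{proof}

\section{Reduction to Three Ranges of Parameters}\label{sec:small}

\begin{theorem}\label{thm:r1}
We have $r\ge2$.
\end{theorem}
\begin{proof}
Suppose that $r=1$ and write $h=h_1\ge2$. Then $T=2\alpha$, the interval $(u,N]$ is $\{U+2,\ldots,U+s\}$, and the equation $R_1(\lambda(h))=0$ reads
\[
h(h+\delta+s)=sT.
\]
In particular $N=T+\delta+s<(1+s/h)T$.

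First let $s=2$ or $h\ge3$. Since $(s-2)T/2<\delta<sT/h$, we have $s\le5$. Recall that $m+1\ge s+5$. If $s\in\{2,3\}$, then $N<2T$ and $U$ is even. Corollary~\ref{cor:smooth} with $\kappa=2$ gives $U+2\mid6$, although $U\ge12$. If $s\in\{4,5\}$, we apply the corollary with $\kappa=3$. For $s=4$ it gives a divisor of $12$ that exceeds $30$. For $s=5$ it gives $U+3\mid60$ with $U$ a positive multiple of $42$. Both are impossible.

Hence $h=2$, and then $U=T+\delta=(s+2)(\alpha-1)$. Since $s+1\mid U$, we have $\alpha=(s+1)y+1$ for an integer $y\ge1$. Thus
\[
j_1=2\alpha-1=2(s+1)y+1,\qquad N+1=(s+1)\bigl((s+2)y+1\bigr),\qquad N+2=(s+2)\alpha .
\]
Also $M=N+3$, $\ell=s+2$, and $w=2\alpha+s\ge2\ell-1$. Equation \eqref{eq:product} becomes $s\Phi=\binom Ncj_1M$. As $j_1>s$, some prime $p$ satisfies $\nu_p(j_1)>\nu_p(s)$, and therefore
\[
\nu_p(\Phi)>\nu_p\binom Nc+\nu_p(M).
\]
By Kummer's theorem, the right side is at least the number of powers $q>w$ of $p$ that have a multiple in $(u,N]\cup\{M\}$. By Lemma~\ref{lem:local}, some power $q>w$ of $p$ divides $N+1$ or $N+2$. But $p$ divides $j_1$, which is prime to $s+1$ and to $\alpha$. So $q$ divides $(s+2)y+1$ or $s+2$. Both numbers are less than $w$, a contradiction.
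\end{proof}

\begin{lemma}\label{lem:c1}
If $c=1$, then $b\ge4$. If in addition $s=3$, then $12\mid T$, the set $\cX$ contains an even number, and $T=36$ when $b=4$.
\end{lemma}
\begin{proof}
Lemma~\ref{lem:b} gives $b>s/2$. Together with the parity condition in Lemma~\ref{lem:steiner}, this gives $b\ge4$ for $s\ge5$. For $s=4$ only $b=3$ has to be excluded. In that case $N=49$, contrary to Theorem~\ref{thm:gap} with $q=7$.

Let $s=3$, so that $r=2$ and $U=10b$ with $b$ even. Suppose that $\cC$ is tight. Then $\delta=1$ and $U=m-1\equiv1\pmod3$. By \eqref{eq:R}, $R_2$ is proportional to $z^2-(6U-2)z+6U(U-1)$. Its zeros are integers, so $3U^2+1$ is a square. The nonnegative solutions of this Pell equation are $U_0=0$, $U_1=1$, $U_{k+1}=4U_k-U_{k-1}$. Modulo $5$ this sequence has period $0,1,4$, and modulo $3$ it has period $0,1,1,0,2,2$. Thus $5\mid U$ implies $3\mid U$, a contradiction.

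So $\cC$ is not tight, and $12\mid T$ by Lemma~\ref{lem:steiner}. Since $0<\delta<2T/3$, we have $6b<T<10b$. This excludes $b=2$ and gives $T=36$ for $b=4$. Finally, $N=U+3$ is odd, so by \eqref{eq:product} one of the products $j_i(N+1+h_i)$ is even. Its two factors have the even sum $T+U+6$, so both are even.
\end{proof}

\begin{theorem}\label{thm:ranges}
We have $b\ge4$, and one of the following holds:
\[
\textup{(I)}\ \ c=1,\ s\ge3;\qquad\textup{(II)}\ \ 2\le c\le4,\ s\ge11;\qquad\textup{(III)}\ \ 5\le c\le7,\ s\ge17.
\]
In the ranges \textup{(II)} and \textup{(III)} we also have $\zeta<2/3$ and $u<\Lambda_s$.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:r1} and Lemma~\ref{lem:c1} we may assume $r\ge2$ and $c\ge2$. Lemma~\ref{lem:A1} in the appendix excludes $s\le10$, and Lemma~\ref{lem:A2} excludes $11\le s\le16$ with $c\ge5$. By Lemma~\ref{lem:zeta}, we are in (II) or (III), and
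\[
\zeta<\max\Bigl\{\frac5{7+\sqrt7},\frac8{10+\sqrt{10}}\Bigr\}<\frac23.
\]
Hence $N<2(m+2)$. By Corollary~\ref{cor:smooth}, the even one of $N-1$ and $N$ divides $\Lambda_s$, so $u<\Lambda_s$.

If $b=2$, then Lemma~\ref{lem:b} gives $r\le2c$, so $11\le s\le21$. For these eleven values of $s$, in order, one of $N-1$ and $N$ equals
\[
2\cdot83,\ \ 2\cdot97,\ \ 6\cdot37,\ \ 2\cdot127,\ \ 7\cdot41,\ \ 14\cdot23,\ \ 2\cdot179,\ \ 2\cdot199,\ \ 6\cdot73,\ \ 2\cdot241,\ \ 17\cdot31.
\]
If $b=3$, then $4\mid s$, and Lemma~\ref{lem:b} gives $r\le3c+1$. So $s\in\{12,16,20,24,28\}$, and $N-1$ equals, respectively,
\[
4\cdot71,\quad6\cdot79,\quad8\cdot89,\quad2\cdot499,\quad36\cdot37.
\]
In each product the second factor is a prime that exceeds $s$ and is at most $N/2<m+2$. This contradicts Theorem~\ref{thm:gap}.
\end{proof}

\section{Exclusion of the Remaining Parameters}\label{sec:final}

In this section we follow the strategy of~\cite[Section~6]{EZZ26}. The product formula \eqref{eq:product} shows that the small prime divisors of $\Phi$ have a large product. On the other hand, each of them has a proper power in the short interval $(u,M]$, and there are too few such powers.

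\begin{lemma}\label{lem:squarefree}
We have $w\ge2\ell-1$ and $M\le2w+1$. The number $\Phi$ is squarefree, and each of its prime divisors $p$ has a unique power $p^{e_p}$ in $(u,M]$.
\end{lemma}
\begin{proof}
We first verify that
\begin{equation}\label{eq:two}
U+\delta+2c+2\ge16s,\qquad T-\delta\ge3s.
\end{equation}
If $(s,b)=(3,4)$, then $(U,T,\delta)=(40,36,4)$ and both inequalities hold. In all other cases $b\ge4$ gives $U+5\ge16s$, which implies the first inequality. For the second, in range (I) we have $\delta<2T/s$, so
\[
T-\delta>U\,\frac{s-2}{s+2}=\frac{b(s+1)(s-2)}2\ge3s.
\]
In the other ranges $\delta<2T/3$, so $T-\delta>U/5\ge3s$.

By \eqref{eq:two}, both $\lambda(T/2)$ and $\lambda(T-\delta+s)$ are at least $4sT$. Lemma~\ref{lem:largest} therefore gives $h_r\le T/2$ and $h_r\le T-\delta+s$. Since $s\ge2c+1$ in all three ranges, the first bound yields $2\ell-1\le T+s=w$. The second yields $M\le2w+1$. Hence at most one power of $p$ lies in $(w,M]$, and it has no proper multiple up to $M$. Now apply Lemma~\ref{lem:local}.
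\end{proof}

In particular, $M=u+\ell\le2u$ and $j_i\ge w+1-\ell\ge(w+1)/2$. Together with \eqref{eq:basic}, this gives
\begin{equation}\label{eq:j}
j_i>\frac M4\qquad\text{and}\qquad j_i>\frac{r\beta}2=\frac b4\,r(s+2).
\end{equation}
Let $\Pi$ be the product of the prime divisors of $\Phi$ that do not exceed $u$. These are the prime divisors with $e_p\ge2$. Removing the primes greater than $u$ from both sides of \eqref{eq:product} gives
\begin{equation}\label{eq:Pi}
r!\,s!\,\Pi=\prod_{i=1}^rj_i\prod_{\substack{x\in\cX\\ x\text{ composite}}}x .
\end{equation}
Put $\varepsilon=(\lceil\sqrt s/2\rceil-1)/2$. Then $\varepsilon=0$ for $s\le4$, $\varepsilon=1/2$ for $5\le s\le16$, and always $\varepsilon<\sqrt s/4$.

\begin{lemma}\label{lem:supply}
For $L\ge2$, the product of the odd primes $p\mid\Pi$ with $e_p\le L$ is at most $M^{\varepsilon+P(L)}$.
\end{lemma}
\begin{proof}
Since $p\le M^{1/e_p}$, it suffices to show that $\sum1/e_p\le\varepsilon+P(L)$. For even $e_p$, the numbers $p^{e_p/2}$ are distinct odd integers between $\sqrt u$ and $\sqrt M$. By Lemma~\ref{lem:largest} there are at most $\lceil\sqrt s/2\rceil$ of them, so they contribute at most $\varepsilon+1/2$.

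Next, $b\ge s/32$. This follows from $b\ge4$ if $s\le128$, and otherwise from Lemma~\ref{lem:b}, which gives $b>(s-5)/9$. Hence $s^3\le64u$ and
\[
M-u<3\sqrt{su}\le6u^{2/3}.
\]
For $g\ge3$, two distinct odd $g$th powers exceeding $u$ differ by more than $2gu^{1-1/g}\ge6u^{2/3}$. Thus the odd exponents belonging to distinct odd primes are coprime. Replacing each of these exponents by one of its prime divisors shows that they contribute at most $P(L)-1/2$.
\end{proof}

When $c\ge2$, the inequality $u<\Lambda_s$ bounds the exponents $e_p$. When $c=1$ we obtain a bound by comparison with one small prime divisor of $\Phi$, as was done for balls in~\cite{EZZ26}.

\begin{lemma}\label{lem:p0}
Let $c=1$. If $s=5$, put $q=7$. Otherwise let $q\ge4$ be a prime power that divides $s+1$. Then the prime divisor $p_0$ of $q$ divides $\Phi$.
\end{lemma}
\begin{proof}
Let $m_0,N_0,r_0,s_0$ be the residues of $m,N,r,s$ modulo $q$. If $s\ne5$, then $N_0=s_0=q-1$ and $r_0=q-2$. Also $q\mid\alpha(\alpha-1)$ and $m\equiv-\alpha-2\pmod q$, so $m_0\in\{q-2,q-3\}$. If $s=5$, then $U=21b$, so $N_0=s_0=5$ and $r_0=4$. The derived system $\St(3,7,T+2)$ of $\St(s+1,D+1,w)$ gives $7\mid T(T+1)(T+2)$, so $m_0\in\{2,3,4\}$. In both cases
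\[
m_0\le r_0=s_0-1\qquad\text{and}\qquad m_0+N_0\ge q.
\]
In \eqref{eq:Phi} write $i=i_1q+i_0$ with $0\le i_0<q$, and apply Lucas' theorem. The terms with $i_0>r_0$ vanish modulo $p_0$. For each $i_1$, the sum of the other terms is congruent to a multiple of
\[
\sum_{i_0=0}^{r_0}\binom{m_0}{r_0-i_0}\binom{N_0}{s_0-i_0}=\binom{m_0+N_0}{m_0+1}.
\]
The numbers $m_0+1$ and $N_0-1$ are less than $q$, and their sum is at least $q$. By Kummer's theorem, $p_0$ divides this coefficient.
\end{proof}

\begin{lemma}\label{lem:cap}
If $c=1$, then $e_p<6000\log(s+2)$ for every odd prime $p\ne p_0$ that divides $\Pi$.
\end{lemma}
\begin{proof}
The claim is clear if $M\le(8s)^{6.25}$. Otherwise, Lemma~\ref{lem:largest} and $M\le2u$ give
\[
|e_p\log p-e_{p_0}\log p_0|<\log\frac Mu<2\sqrt{\frac su}\le\sqrt{\frac{8s}M}<M^{-0.42}.
\]
With the notation of Proposition~\ref{prop:Lau}, it follows that $\log M<60H^2\eta\log p$. Therefore $e_p<60H^2\eta$, and
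\[
B<60H^2\Bigl(1+\frac\eta{\log p_0}\Bigr)\le60H^2\Bigl(1+\frac1{\log2}\Bigr)<147H^2.
\]
If $H>10$, then $B=\exp(H-0.38)>150H^2$, which is impossible. So $H=10$ and $e_p<6000\eta\le6000\log(s+2)$.
\end{proof}

\begin{theorem}\label{thm:large}
There is no counterexample with $s\ge11$.
\end{theorem}
\begin{proof}
Suppose first that $M\ge3^{s+1}$. If $c\ge2$, then $M<2\Lambda_s<3^{s+1}$ by Theorem~\ref{thm:ranges} and Proposition~\ref{prop:RS}. Hence $c=1$. Since $M>(s+1)^5$, the inequality of arithmetic and geometric means gives
\[
4^rr!\,s!\le s^r(s+2)^r<M^{2r/5}.
\]
Put $L=6000\log(s+2)$. By \eqref{eq:j}, \eqref{eq:Pi}, and Lemmas~\ref{lem:supply} and~\ref{lem:cap}, we have $M^r<M^{2r/5}\cdot2p_0M^{\varepsilon+P(L)}$. Since $2p_0\le M$, it follows that
\[
0.6(s-1)<1+\frac{\sqrt s}4+\log\log L+0.28 .
\]
At $s=11$ the left side is $6$ and the right side is less than $4.4$. The left side grows faster, so this is a contradiction.

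Thus $M<3^{s+1}$, and $e_p\le s$ for every odd $p\mid\Pi$. We claim that $\varepsilon+P(s)\le0.6\sqrt s$. For $s\le16$ the left side is less than $1.85$, which suffices. For $s\ge17$ we use $P(s)\le0.35\sqrt s$. This holds at $s=17$, as $P(17)<1.41$, and it persists because $1/p<0.35(\sqrt p-\sqrt{p-2})$ for $p\ge19$.

Since $r<s\le U/28$, Lemma~\ref{lem:largest} gives $M<3U/2=(b/4)\cdot3(s+1)(s+2)$. As $b\ge4$ and $0.6\sqrt s\le r$, Lemma~\ref{lem:supply} yields
\begin{equation}\label{eq:upper}
\Pi\le\Bigl(\frac b4\Bigr)^rE(s),\qquad\text{where}\quad E(s)=2\bigl(3(s+1)(s+2)\bigr)^{0.6\sqrt s}.
\end{equation}
On the other hand, $(u,N]$ contains at least $\lfloor c/2\rfloor$ even numbers, each greater than $2s^2$, and $s!\le r!\,s^c$. Hence \eqref{eq:j} and \eqref{eq:Pi} yield
\begin{equation}\label{eq:lower}
\Pi>\Bigl(\frac b4\Bigr)^rK_c(s),\qquad\text{where}\quad K_c(s)=\frac{2^{\lfloor c/2\rfloor}\bigl(r(s+2)\bigr)^r}{s\,(r!)^2},\quad r=s-c.
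\end{equation}

It remains to show that $K_c(s)>E(s)$. For $c\ge2$ we have $K_{c-1}(s)/K_c(s)\ge\frac12(1+1/r)^r\ge1$. It is therefore enough to treat $c=4$ with $s\ge11$, and $c=7$ with $s\ge17$. The initial values are
\[
K_4(11)>7\cdot10^5>2\cdot468^2>E(11),\qquad K_7(17)>2\cdot10^9>2\cdot1026^{5/2}>E(17).
\]
In both families $r\ge(s+2)/2$, and so
\[
\frac{K_c(s+1)}{K_c(s)}=\Bigl(1+\frac1r\Bigr)^r\Bigl(1+\frac1{s+2}\Bigr)^r\frac{s(s+3)}{(r+1)(s+1)}\ge2\cdot\frac32=3.
\]
For $s\ge11$ the derivative of $\log E(s)$ is at most $\bigl(0.3\log(3(s+1)(s+2))+1.2\bigr)/\sqrt s<1$. Hence $E(s+1)<3E(s)$. By induction $K_c(s)>E(s)$, so \eqref{eq:upper} and \eqref{eq:lower} contradict each other.
\end{proof}

\begin{theorem}\label{thm:last}
There is no counterexample with $s\le10$.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:ranges}, $c=1$ and $3\le s\le10$. Define
\[
G(M)=\begin{cases}M^{13/6},&M<3^5,\\ M^{59/30},&3^5\le M<3^7,\\ 10^5,&M\ge3^7.\end{cases}
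\]
We claim that $\Pi\le2M^{3+\varepsilon}/G(M)$. For $M<3^{29}$ this follows from Lemma~\ref{lem:supply}, since $P(4)=5/6$, $P(6)=31/30$, $P(28)<3/2$, and $3^{21/2}>10^5$. For $M\ge3^{29}$ we also use Lemma~\ref{lem:cap} and $P(6000\log12)<2.55$. They give $\Pi\le2p_0M^{2.55+\varepsilon}$, and $M^{0.45}/p_0>3^{13}/11>10^5$. This proves the claim.

Let $M_0$ be the least power of $p_0$ that exceeds $2(s+1)(s+2)$. Since $u>2(s+1)(s+2)$, Lemmas~\ref{lem:squarefree} and~\ref{lem:p0} give $M\ge M_0$. Note that $G(M)$ exceeds $8000$, $34000$, $49000$, and $96000$ for all $M$ that are at least $64$, $125$, $243$, and $343$, respectively.

If $s=3$, then $p_0=2$ and $M\ge64$. By Lemma~\ref{lem:c1}, $\cX$ contains a composite number, which exceeds $M/2$. So \eqref{eq:Pi} gives $(M/4)^2(M/2)<12\,\Pi$. Hence $G(M)<768$, a contradiction.

If $s\ge4$, then \eqref{eq:j} and \eqref{eq:Pi} give
\begin{equation}\label{eq:final}
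G(M)M^{r-3-\varepsilon}<2\cdot4^rr!\,s!.
\end{equation}
The following table shows that \eqref{eq:final} fails for every $M\ge M_0$.
\[
\begin{array}{c|c|c|c|c}
s&p_0&M_0&\text{left side exceeds}&\text{right side is less than}\\ \hline
4&5&125&3.4\cdot10^4&1.9\cdot10^4\\
5&7&343&1.7\cdot10^6&1.5\cdot10^6\\
6&7&343&6\cdot10^8&1.8\cdot10^8\\
7&2&256&5\cdot10^{10}&3\cdot10^{10}\\
8&3&243&10^{13}&6.7\cdot10^{12}\\
9&5&625&3\cdot10^{17}&2\cdot10^{15}\\
10&11&1331&10^{22}&7\cdot10^{17}
\end{array}
\]
This completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Steiner systems and their complements are diameter perfect, as noted in the introduction. By Theorems~\ref{thm:large} and~\ref{thm:last}, the converse has no counterexample.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Put $D=m+w-2\tau$. If $D=0$, then $\cC$ is the system $\St(w,w,n)$, so let $D\ge1$. Two $w$-sets at distance $i\le D$ have $\tau$-subsets whose union has size $\max\{\tau,2\tau-w+i\}\le m$. Some $m$-set then meets both in at least $\tau$ points. Hence $\cC$ has minimum distance at least $D+1$, and $D<\min\{w,n-w\}$ because $|\cC|\ge2$. The $w$-sets that meet a fixed $m$-set in at least $\tau$ points form an anticode of diameter $D$. Double counting gives equality in \eqref{eq:CA} for this anticode, and Theorem~\ref{thm:main} applies.
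\end{proof}

\appendix

\section{The Small Cases in Theorem~\ref{thm:ranges}}\label{app}

Throughout this appendix $r\ge2$, $c\ge2$, and $s\le16$. We use only the results of Sections~\ref{sec:designs} and~\ref{sec:lloyd}. Recall that $(u,N]=\{U+r+1,\ldots,U+s\}$ and $U\ge(s+1)(s+2)$. Since $m+1\ge2s+9$, the interval $(s,m+1]$ contains a power of $2$ and a power of $3$. For $s\ge11$ it also contains $17$, $19$, $23$, and $25$.

\begin{lemma}\label{lem:A1}
We have $s\ge11$.
\end{lemma}
\begin{proof}
Suppose that $4\le s\le10$. By Lemma~\ref{lem:zeta}, $\kappa=\lceil1+\zeta\rceil$ is at most $\min\{c,4\}$. By \eqref{eq:Nzeta} and Corollary~\ref{cor:smooth}, some $x\in(u,N]$ divides $\Lambda_s$. Let $\mu=(s+1)(s+2)/2$ if $4\mid s$, and $\mu=(s+1)(s+2)$ otherwise. Then $\mu\mid U$, so $3\le(x\bmod\mu)\le s$. The table lists the residues modulo $\mu$ of the divisors of $\Lambda_s$ that exceed $(s+1)(s+2)$, in increasing order of the divisors.
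\[
\begin{array}{c|c|c|l}
s&\Lambda_s&\mu&\text{residues}\\ \hline
4&12&15&\text{none}\\
5&60&42&18\\
6&60&56&\mathbf4\\
7&420&72&12,33,68,66,60\\
8&840&45&15,30,\mathbf5,33,30,10,15,30\\
9&2520&110&10,16,30,58,70,100,32,60,95,30,90,64,80,70,50,100\\
10&2520&132&\mathbf8,36,48,78,120,16,51,96,24,108,102,48,72,12
\end{array}
\]
Thus $(s,U)$ is $(6,56)$, $(8,135)$, or $(10,132)$. We apply Theorem~\ref{thm:gap} in each case.

If $s=8$, then $N=11\cdot13$, and $q=11$ gives a contradiction.

If $s=10$ and $r\le5$, then $138=6\cdot23$ lies in $(u,N]$ and we take $q=23$. If $s=10$ and $r\ge6$, then $m>47$ and $N-1=3\cdot47$, so we take $q=47$.

If $s=6$, then $N=2\cdot31$, so $m\le29$. Since $T\ge8r+2$ and $r+1\mid T$, this forces $r=2$ and $T\le27$. Lemma~\ref{lem:zeta} gives $(58-T)/(T-1)<5/(2+\sqrt2)$, so $T>24$. Hence $T=27$ and $\alpha=9$. The code is not tight, because $U\ne6\alpha+1$. But $a=9/2$ is not an integer, contrary to Lemma~\ref{lem:steiner}.
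\end{proof}

\begin{lemma}\label{lem:A2}
If $11\le s\le16$, then $c\le4$.
\end{lemma}
\begin{proof}
First let $(r,c)=(2,10)$, so that $s=12$ and $\zeta<4$. The interval $(u,N]$ contains two consecutive multiples of $5$, and both divide $\Lambda_{12}=27720$ by Corollary~\ref{cor:smooth}. Hence $U^2<5\cdot27720$, and $U=91b$ is $182$, $273$, or $364$. The interval then contains $11\cdot17$, $12\cdot23$, or $16\cdot23$, respectively, contrary to Theorem~\ref{thm:gap}.

In all other cases with $c\ge5$, put $k=\lfloor(c-1)/2\rfloor$, so that $2\le k\le6$. Lemma~\ref{lem:zeta} gives $\zeta<k-1$. Here we use $r\ge5$ for $c\in\{5,6\}$, $r\ge3$ for $c\in\{7,8,10\}$, and $r\ge2$ otherwise. If $k=6$, then $N\ge287$ and $\zeta<4.4$, so $49\in(s,m+1]$ by \eqref{eq:Nzeta}. By Corollary~\ref{cor:smooth}, every multiple of $k$ or of $k+1$ in $(u,N]$ divides $\Lambda_s$.

The interval has at least $2k+1$ elements. If it contains a multiple $x$ of $k(k+1)$, then it contains one of the triples
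\[
\{x-k,\,x,\,x+k\},\qquad\{x,\,x+k,\,x+k+1\},\qquad\{x-k-1,\,x-k,\,x\}.
\]
Otherwise it contains two consecutive multiples of $k$ and a multiple of $k+1$ strictly between them. In either case we have three divisors $x_1,x_2,x_3$ of $\Lambda_s$. Bounding each pairwise gcd by the corresponding difference gives
\[
\frac{x_1x_2x_3}{\lcm(x_1,x_2,x_3)}=\frac{\prod_{i<j}\gcd(x_i,x_j)}{\gcd(x_1,x_2,x_3)}\le\max\Bigl\{2k^2,\ k(k+1),\ \frac{k^3}4\Bigr\}\le72.
\]
Thus $U^3<72\Lambda_s$. For $s\le12$ this gives $U<126$, which is too small. For $13\le s\le16$ we have $\Lambda_s\le720720$, so $U<373$, and Lemma~\ref{lem:steiner} forces $b=2$. Then $N$ is $223$, $254$, $287$, or $322$. The set $\{N-4,\ldots,N\}$ contains $13\cdot17$, $11\cdot23$, $15\cdot19$, or $14\cdot23$, respectively, contrary to Theorem~\ref{thm:gap}.
\end{proof}

\end{document}
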